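\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MM}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\sl Proof. }}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{On the number of Moutard transformations needed to approximate a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Moutard equation
\begin{equation}\label{mu}
u_{xy}=M(x,y)\,u
\end{equation}
belongs both to the classical theory of surfaces \cite{darboux} and to the theory of $(2+1)$-dimensional integrable systems \cite{an}. In both, new solvable cases are produced by the Moutard transformation. Denote (\ref{mu}) by $(M)$. A nonvanishing solution $R$ of $(M)$ defines the potential
\begin{equation}\label{pot}
M_1=M-2(\ln R)_{xy}=-M+\frac{2R_xR_y}{R^2},
\end{equation}
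and the quadrature
\begin{equation}\label{sol}
(R\vartheta)_x=-R^2(\varphi/R)_x,\qquad (R\vartheta)_y=R^2(\varphi/R)_y
\end{equation}
carries solutions $\varphi$ of $(M)$ to solutions $\vartheta$ of $(M_1)$. The solution $1/R$ of $(M_1)$ generates the inverse transformation.

We work with real functions on a compact rectangle $\Pi=I\times J$ with the origin in its interior. Normalize $R(0,0)=1$, and call the transformation with Goursat data $a(x)=R(x,0)$, $b(y)=R(0,y)$ the {\it step} $[a,b]$. A step is {\it regular} if $R>0$ on all of $\Pi$. Let $\MM_K(M_0)$ be the set of end potentials of chains $(M_0)\to(M_1)\to\dots$ of at most $K$ regular steps with smooth data. The Pfaffian formulas of Athorne and Nimmo \cite{an} express these potentials through solutions of $(M_0)$.

Ganzha \cite{g96} proved that such chains are complete at the level of jets: from any smooth $M_0$ one can reach any $N$-jet at the origin (see also \cite{g00,gt}, and \cite{qs} for a recent jet-density theorem for finite-gap solutions). The induction in \cite{g96} uses $(N+1)(N+2)/2$ steps, which are regular only near the origin. It does not tell how many steps are really needed, or whether a potential can be approximated on any fixed domain.

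In this paper we answer both questions. First, $N+1$ steps suffice, even along a whole characteristic, and this number cannot be reduced. Second, regular chains are dense in $C^\infty(\Pi)$, and we find the exact order of approximation for every $M_0$. Third, for $M_0=0$ we estimate from both sides the error for each individual potential.

\begin{theorem}\label{t1}
Let $M_0\in C^\infty(\Pi)$ and $N\ge0$.

{\rm a)} For every $M\in C^\infty(\Pi)$ there is a chain of $N+1$ regular steps such that
\begin{equation}\label{jet}
\partial_x^iM_{N+1}(0,y)=\partial_x^iM(0,y),\qquad 0\le i\le N,\quad y\in J .
\end{equation}
In particular, $N+1$ steps realize any $N$-jet at the origin.

{\rm b)} For some $M$, no chain of at most $N$ steps achieves this agreement, even near $y=0$.

{\rm c)} If $M_0=0$, no chain of at most $N$ steps realizes the $N$-jet of $(x+y)^N$ at the origin.

In {\rm b)} and {\rm c)} the steps need only be regular near the origin.
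\end{theorem}

\begin{theorem}\label{t2}
Let $M_0,M_*\in C^\infty(\Pi)$, let $0\le j<s$ be integers, and let $\mathcal B$ be a ball of positive radius in $C^s(\Pi)$ with centre $M_*$. There are $c,C>0$ such that for all $K\ge1$
\begin{equation}\label{rate}
c\,K^{j-s}\le\sup_{M\in\mathcal B}\dist_{C^j}\big(M,\MM_K(M_0)\big)\le C\,K^{j-s}.
\end{equation}
For $j=0$ the lower bound also holds for the $L^2$ distance. Hence $\bigcup_K\MM_K(M_0)$ is dense in $C^\infty(\Pi)$, while each $\MM_K(M_0)$ is nowhere dense in $L^2(\Pi)$.
\end{theorem}

The proofs use the Riemann function $r(x,y;\xi,\eta)$ of $(M)$, that is, the solution equal to $1$ on the lines $x=\xi$ and $y=\eta$. Put
\[
G_M(x,y)=1-r(x,0;0,y),\qquad \Phi(M)=\partial_x\partial_yG_M .
\]
We call $\Phi(M)$ the {\it kernel} of $M$. The {\it rank} of a function $f(x,y)$ is the least number of terms in a representation $f=\sum u_k\otimes v_k$, where $u\otimes v=u(x)v(y)$. Let $\sigma_K(f)$ be the $L^2$ distance from $f$ to the functions of rank at most $K$. By Schmidt's theorem \cite{schmidt}, $\sigma_K(f)^2=\sum_{k>K}s_k^2$, where $s_1\ge s_2\ge\dots$ are the singular values of the integral operator with kernel $f$.

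\begin{theorem}\label{t3}
Let $M\in C^\infty(\Pi)$ and $f=\Phi(M)$.

{\rm a)} The least number of steps leading from $0$ to $M$ in some neighbourhood of the origin equals the rank of the germ of $f$.

{\rm b)} There are $c,C>0$ and $K_0$, depending on $M$, such that for all $K\ge0$
\[
\dist_{L^2}\big(M,\MM_K(0)\big)\ge c\,\sigma_K(f),\qquad
\dist_{L^2}\big(M,\MM_{K+K_0}(0)\big)\le C\,\sigma_K(f).
\]
A chain regular on $\Pi$ leads from $0$ to $M$ if and only if $f$ has finite rank.
\end{theorem}

Part a) is a counterpart of Moutard's theorem that the equations (\ref{mu}) integrable by the Laplace method come from $u_{xy}=0$ \cite{moutard,darboux}. It requires no nondegeneracy of the Laplace invariants. The kernel plays the role of scattering data, as in Nizhnik's inverse problems for hyperbolic equations \cite{nizhnik}, and it is a familiar principle that Darboux-type transformations change such data by terms of finite rank. For singular values of scattering data in the KdV theory see \cite{gr}. The elliptic analogue of (\ref{mu}) is not considered here.

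Below $\|\cdot\|$ is the $L^2$ norm and $\partial^{-1}$ is integration from $0$. We use Jackson's theorem in the following form: for $0\le j\le s$, $h\in C^s(\Pi)$ and $n\ge1$ there is a smooth $p$ with
\begin{equation}\label{jack}
\operatorname{rank}p\le n,\qquad \|h-p\|_{C^j}\le Cn^{j-s}\|h\|_{C^s}.
\end{equation}
This is the usual statement on trigonometric approximation \cite{nik}, applied to a doubly periodic extension of $h$.

\head{The kernel as a coordinate.}
The Riemann function solves
\[
r(x,y;\xi,\eta)=1+\int_\xi^x\!\!\int_\eta^y M(x',y')\,r(x',y';\xi,\eta)\,dy'dx' .
\]
The $n$-th term of its Neumann series is bounded by $\|M\|_{L^1}^n/n!$, so $r$ is defined and continuous also for $M\in L^2$. The series shows that $r$ is symmetric in its two points. Differentiating first in $x$ and then, by symmetry, in $y$, we get $\Phi(M)=M-T(M)$ with
\begin{equation}\label{T}
T(M)(x,y)=\int_0^x\!\!\int_0^yM(\xi,y)\,M(x,\eta)\,r(\xi,y;x,\eta)\,d\eta\,d\xi .
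\end{equation}
This formula defines $\Phi$ on $L^2$. For continuous $M$, inserting the series and rescaling the variables gives
\begin{equation}\label{ser}
T(M)=-\sum_{n\ge2}(-xy)^{n-1}\int\prod_{k=1}^nM(\theta_kx,\tau_ky)\,d\theta\,d\tau .
\end{equation}
Here $0<\theta_1<\dots<\theta_n=1$ and $1=\tau_1>\dots>\tau_n>0$, a domain of volume $1/(n-1)!^2$. For example, a constant $\mu>0$ has the kernel $\mu J_0(2\sqrt{\mu xy})$, where $J_0$ is the Bessel function.

\begin{lemma}\label{l1}
Let $X$ be $L^2(\Pi)$ or $C^j(\Pi)$. Then $\Phi$ is a $C^1$ diffeomorphism of $X$ onto an open subset of $X$, and it is bi-Lipschitz on every ball.
\end{lemma}

\pf By (\ref{T}) and (\ref{ser}), $T$ is a power series in $M$ converging on all of $X$. It suffices to find, for each ball, an equivalent norm in which $T$ has Lipschitz constant $1/2$ on that ball. Then $\Phi$ is bi-Lipschitz there and $\Phi'$ is invertible, so the inverse function theorem applies. Let $M,\tilde M$ lie in the ball, and put $D=M-\tilde M$ and $\omega=e^{-\lambda(|x|+|y|)}$.

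For $X=L^2$ put
\[
\mu(x)=\int_J(|M|+|\tilde M|)\,dy,\qquad S_1D=\mu(x)\Big|\int_0^x|D(\xi,y)|\,d\xi\Big| ,
\]
and define $S_2$ by exchanging the variables. The two Riemann functions in (\ref{T}) differ by at most $C\big|\int_0^x\int_0^y|D|\big|$. Therefore
\[
|T(M)-T(\tilde M)|\le C(S_1D+S_2D+S_1S_2D).
\]
The Cauchy--Schwarz inequality gives $\|\omega S_1D\|\le(2\lambda)^{-1/2}\|\mu\|\,\|\omega D\|$, and likewise for $S_2$. So the norm $\|\omega D\|$ works for large $\lambda$.

For $X=C^j$ put $|D|_\lambda=\sup\omega|D|$. By (\ref{ser}), $T(M)-T(\tilde M)$ is a sum of terms each having one factor $D(\theta_kx,\tau_ky)$. Apply $\partial^\gamma$ with $|\gamma|\le j$. If all derivatives fall on this factor, the prefactor $(xy)^{n-1}$ survives. At least one of $\theta_k,\tau_k$ is an integration variable, and $|x|\int_0^1e^{-\lambda(1-\theta)|x|}d\theta\le1/\lambda$. All other terms contain lower derivatives of $D$. The factorials make the sums over $n$ converge, and we obtain
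\[
|\partial^\gamma(T(M)-T(\tilde M))|_\lambda\le\frac C\lambda|\partial^\gamma D|_\lambda+C\sum_{|\gamma'|<|\gamma|}|\partial^{\gamma'}D|_\lambda
\]
with $C$ independent of $\lambda$. The norm $\sum_{|\gamma|\le j}\varepsilon^{|\gamma|}|\partial^\gamma D|_\lambda$ works for small $\varepsilon$ and large $\lambda$. $\Box$

\head{One step in terms of the kernel.}
For a positive function $a$ of one variable with $a(0)=1$ define
\[
V_ah=h-\frac2a\,\partial^{-1}(a'h),\qquad U_au=u-\frac{2a'}{a^2}\,\partial^{-1}(au).
\]
Differentiation shows that $\hat h=V_ah$ is characterized by
\begin{equation}\label{ode}
\hat h'=h'-\frac{a'}{a}(h+\hat h),\qquad\hat h(0)=h(0),
\end{equation}
and that
\[
V_a\partial^{-1}=\partial^{-1}U_a,\qquad U_a^{-1}=U_{1/a},\qquad U_aa'=-(1/a)' .
\]
The operator $U_a$ is bounded on $L^2$, and $U_1$ is the identity.

\begin{lemma}\label{l2}
If a regular step $[a,b]$ with smooth data takes a smooth $M$ to $M_1$, then
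\begin{align}
G_{M_1}&=(V_a\otimes V_b)\big[2(a-1)\otimes(b-1)-G_M\big],\label{stepG}\\
\Phi(M_1)&=(U_a\otimes U_b)\big[2a'\otimes b'-\Phi(M)\big].\label{stepf}
\end{align}
\end{lemma}

\pf Put $F=1-G_M$ and $F_1=1-G_{M_1}$, and fix $t\in J$. Let $\varphi$ solve $(M)$ with $\varphi(x,t)=1$ and $\varphi(0,y)=2b(y)/b(t)-1$. Let $\vartheta$ be given by (\ref{sol}) with $\vartheta(0,t)=1$. Then $(R\vartheta)_x=R_x$ on $y=t$ and $(R\vartheta)_y=R_y$ on $x=0$. So $\vartheta=1$ on both lines, which means that $\vartheta$ is the Riemann function of $(M_1)$ at $(0,t)$. In particular $\vartheta(x,0)=F_1(x,t)$.

On the other hand,
\[
\varphi(x,y)=r(x,y;0,t)+\frac2{b(t)}\int_t^yb'(\eta)\,r(x,y;0,\eta)\,d\eta ,
\]
since the right side solves $(M)$ and has the same Goursat data. Thus $\varphi(x,0)=((1\otimes V_b)F)(x,t)$. On $y=0$, (\ref{sol}) reads $(a\vartheta)_x=-(a\varphi)_x+2a'\varphi$. Integrating it and using $\vartheta(0,0)+\varphi(0,0)=2/b(t)$, we find
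\[
F_1=2a^{-1}\otimes b^{-1}-(V_a\otimes V_b)F .
\]
Since $V_a1=2/a-1$ and $V_a(a-1)=1-1/a$, this is (\ref{stepG}). As $G_M$ vanishes on both axes, differentiation gives (\ref{stepf}). $\Box$

\medskip
Iterating (\ref{stepf}), we see that for $M'\in\MM_K(M_0)$
\begin{equation}\label{iter}
\Phi(M')=\pm(U\otimes\tilde U)\Phi(M_0)+L,\qquad\operatorname{rank}L\le K,
\end{equation}
where $U$ and $\tilde U$ are products of at most $K$ operators of the form $U_a$ and $U_b$, respectively.

To control regularity we need steps with nonsmooth data. For $M\in L^2$ and $a,b\in H^1$ with $a(0)=b(0)=1$, define $R\in C(\Pi)$ by $R=a+b-1+\int_0^x\int_0^yMR$. If $R>0$, define $M_1$ by the last expression in (\ref{pot}).

\begin{lemma}\label{l3}
{\rm a)} Let $M\in L^2$ and let $\lambda$ be large. Let $\chi(x)\ge0$ be smooth and nondecreasing as $x$ moves away from $0$, and put $z=\chi\cosh\lambda x$. Then the solution of $Z=z+\int_0^x\int_0^yMZ$ satisfies $|Z-z|\le z/2$. In particular the step $[\cosh\lambda x,1]$ is regular at $M$.

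{\rm b)} The triples $(M,a,b)$ with $R>0$ form an open set. On it $M_1\in L^2$ depends continuously on the triple, and the step $[1/a,1/b]$ is regular at $M_1$ and returns $M$.
\end{lemma}

\pf a) For $\xi$ between $0$ and $x$ we have $z(\xi)\le2e^{-\lambda|x-\xi|}z(x)$. So $|Y|\le z$ implies
\[
\Big|\int_0^x\!\!\int_0^yMY\Big|\le C\lambda^{-1/2}\|M\|\,z\le z/3 .
\]
Now sum the Neumann series.

b) By the Neumann series, $R\in C(\Pi)$ depends continuously on the triple. Then $R_x=a'+\int_0^yMR\,d\eta$ depends continuously on it in $L^2(I;C(J))$, and $R_y$ in $L^2(J;C(I))$. Hence so does $R_xR_y$ in $L^2(\Pi)$. For smooth data, $1/R$ solves $(M_1)$ and generates the inverse step. This passes to the limit. $\Box$

\head{Proof of Theorem \ref{t1}.}
a) Let $n=N+1$ and $t=\lambda x$, where $\lambda$ is large. We take $a_k=1+t^k$ near $x=0$ and look for $b_k=1+\beta_k(y)$, $k=1,\dots,n$. Let $\mathcal P$ be the span of $t,\dots,t^n$. Modulo $t^{n+1}$, the operator $V_{a_k}$ acts on $\mathcal P$ by a matrix $A_k$ that does not depend on $\lambda$, and $A_kt^i=t^i+O(t^{i+1})$.

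Let $g_k(y),g(y)\in\mathcal P$ be the Taylor polynomials in $t$ of $G_{M_k}$ and $G_M$. The known functions $g_0,g$ and their $y$-derivatives are $O(1/\lambda)$ uniformly on $J$. By (\ref{ode}), formula (\ref{stepG}) becomes
\begin{equation}\label{sys}
g_k'=A_k(2\beta_k't^k-g_{k-1}')-\frac{\beta_k'}{1+\beta_k}\Big(g_k+A_k(2\beta_kt^k-g_{k-1})\Big),\qquad g_k(0)=0 .
\end{equation}
Eliminating $g_1',\dots,g_{n-1}'$ gives
\[
g_n'=(-1)^nA_n\cdots A_1g_0'+\sum_{k=1}^n\beta_k'w_k ,
\]
where the $w_k\in\mathcal P$ are smooth functions of the values of the $\beta_i$ and $g_i$. When these values vanish,
\[
w_k=\pm2A_n\cdots A_kt^k=\pm2t^k+O(t^{k+1}).
\]
So the $w_k$ form a basis of $\mathcal P$ as long as the values stay in a fixed neighbourhood of zero.

The requirement $g_n'=g'$ can therefore be solved for the $\beta_k'$. Together with (\ref{sys}) it gives a smooth system of ordinary differential equations for $\beta_k,g_k$, $1\le k\le n$, with zero initial values. Its right side is linear and homogeneous in $(g_0',g')$, hence $O(1/\lambda)$ in that neighbourhood. For large $\lambda$ the solution exists on all of $J$, with $|\beta_k|<1$ and $g_n=g$.

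We now make the steps regular on $\Pi$, one after another. The solution $R$ of $(M_{k-1})$ with data $1+t^k$, $b_k$ is positive on $x=0$, hence on a strip $|x|\le2\varepsilon$. Apply Lemma \ref{l3}a to $M_{k-1}$ with a function $\chi$ that vanishes exactly for $|x|\le\varepsilon$. For a large constant $C$, the solution $R+CZ$ is positive on $\Pi$ and equals $R$ for $|x|\le\varepsilon$. We use it for the $k$-th step. This changes neither $b_k$ nor the germ of $a_k$.

From $g_n=g$ we get $\Phi(M_n)-\Phi(M)=O(x^n)$. By (\ref{ser}), the coefficient of $x^i$ in $T(M)$ depends only on the coefficients of lower powers of $x$ in $M$. Induction on $i$ gives (\ref{jet}).

b) Shrinking $\Pi$, we may use Lemma \ref{l2}. By (\ref{stepf}) and (\ref{ser}), the $(N+1)m$ numbers $\partial_x^i\partial_y^lM_K(0,0)$ with $i\le N$, $l<m$ are smooth functions of the derivatives at $0$ of the $a_k$, of orders $1,\dots,N+1$, and of the $b_k$, of orders $1,\dots,m$. These are $K(N+1+m)$ parameters. If $K\le N$ and $m>N(N+1)$, this is less than $(N+1)m$. So the attainable values form a set of measure zero, and a polynomial $M$ with values outside it proves b).

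c) Suppose $M_K$ has the $N$-jet of $(x+y)^N$. By (\ref{ser}), so does $\Phi(M_K)$. The matrix $\big(\partial_x^i\partial_y^l\Phi(M_K)(0,0)\big)_{0\le i,l\le N}$ then has entries $0$ for $i+l<N$ and $N!$ for $i+l=N$, so it is invertible. By (\ref{iter}) its rank is at most $K$. Hence $K\ge N+1$. $\Box$

\head{Adding a kernel of finite rank.}
Write $\mathcal U=\Phi(L^2)$. By Lemma \ref{l1} this set is open and path connected.

\begin{lemma}\label{l4}
For each $f_*\in\mathcal U$ there is $\delta>0$ with the following property. Let $M$ and $p$ be smooth, with $\|\Phi(M)-f_*\|<\delta$, $\|p\|<\delta$ and $\operatorname{rank}p=n$. Then $4n$ regular steps lead from $M$ to a potential with kernel $\Phi(M)+p$.
\end{lemma}

\pf By Lemma \ref{l3}a there is a smooth $a_*$ such that $[a_*,1]$ is regular at $\Phi^{-1}(f_*)$. Consider the four steps
\[
[a,b],\qquad[1/a,1],\qquad[a_*,1/b],\qquad[1/a_*,1].
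\]
For $a=a_*$, $b=1$ they go back and forth between $\Phi^{-1}(f_*)$ and its transform. By Lemmas \ref{l1} and \ref{l3}b, they stay regular when the initial kernel $f$ is close to $f_*$ in $L^2$ and $(a,b)$ is close to $(a_*,1)$ in $H^1$. By (\ref{stepf}), the kernels after two, three and four steps are
\[
(1\otimes U_b)(f-2a'\otimes b'),\qquad(U_{a_*}\otimes1)\big(2(a-a_*)'\otimes b'-f\big),\qquad f+2(a_*-a)'\otimes b' .
\]
So four steps add an arbitrary small smooth term of rank one. Now add one at a time the $n$ terms of the Schmidt expansion of $p$. They are smooth and can be written as $2u\otimes v$ with $\|u\|=\|v\|\le\|p\|^{1/2}$. All partial sums have norm at most $\|p\|$. $\Box$

\begin{lemma}\label{l5}
For $f^0,f^1\in\mathcal U$ there are $\delta>0$ and $K_1$ with the following property. Let $M$ and $p$ be smooth, with $\|\Phi(M)-f^0\|<\delta$, $\|\Phi(M)+p-f^1\|<\delta$ and $\operatorname{rank}p\le n$. Then at most $4n+K_1$ regular steps lead from $M$ to a potential with kernel $\Phi(M)+p$.
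\end{lemma}

\pf Join $f^0$ to $f^1$ by a path in $\mathcal U$. By compactness, one constant $4\delta$ serves in Lemma \ref{l4} for all points of the path. Choose points $f^0=w_0,\dots,w_l=f^1$ on it with $\|w_{i+1}-w_i\|<\delta$. Choose polynomials $q_0=0,q_1,\dots,q_l$ with $\|w_i-w_0-q_i\|<\delta$. Then $\Phi(M)+q_i$ is within $2\delta$ of $w_i$, and the functions $q_{i+1}-q_i$ and $p-q_l$ have norms less than $3\delta$. Add them in turn by Lemma \ref{l4}. This takes at most $4n+8\sum_i\operatorname{rank}q_i$ steps. $\Box$

\head{Proof of Theorem \ref{t2}: the upper bound.}
The closure $\overline{\mathcal B}$ of $\mathcal B$ in $C^j$ is compact. Apply Lemma \ref{l5} with $f^0=\Phi(M_0)$ and $f^1\in\Phi(\overline{\mathcal B})$. A finite covering shows that $\delta$ and $K_1$ can be chosen independently of $f^1$.

For $M\in\mathcal B$ the function $h=\Phi(M)-\Phi(M_0)$ is bounded in $C^s$. Take $p$ from (\ref{jack}). For all large $n$, uniformly in $M$, we obtain $M'\in\MM_{4n+K_1}(M_0)$ with
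\[
\|\Phi(M')-\Phi(M)\|_{C^j}\le Cn^{j-s}.
\]
By Lemma \ref{l1}, $\Phi^{-1}$ is Lipschitz on a $C^j$-neighbourhood of the compact set $\Phi(\overline{\mathcal B})$. This proves the upper bound for large $K$. For the remaining $K$, increase $C$. Taking $M_*$ to be the given smooth potential, we get density in $C^\infty(\Pi)$.

\head{Proof of Theorem \ref{t2}: the lower bound.}
The operators $U,\tilde U$ in (\ref{iter}) admit no a priori bound. They might therefore turn the small singular values of $\Phi(M_0)$ into large ones. We show that they cannot do so in too many directions at once, because they almost preserve a family of skew forms.

For an interval $\Delta=[x_1,x_2]\subset I$ put
\[
B_\Delta(u,v)=\int_\Delta(v\,\partial^{-1}u-u\,\partial^{-1}v)\,dx .
\]
Then
\begin{equation}\label{Bb}
|B_\Delta(u,v)|\le\|\partial^{-1}u\|\,\|v\|+\|u\|\,\|\partial^{-1}v\|\le C\|u\|\,\|v\| .
\end{equation}
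Let $h=\partial^{-1}u$, $k=\partial^{-1}v$, $\hat h=V_ah$ and $\hat k=V_ak$. From (\ref{ode}) we get
\[
(h\hat k-\hat hk)'=(hk'-h'k)-(\hat h\hat k'-\hat h'\hat k),
\]
that is,
\[
B_\Delta(u,v)-B_\Delta(U_au,U_av)=\big[h\hat k-\hat hk\big]_{x_1}^{x_2}.
\]
Let $U$, and hence $U^{-1}$, be a product of at most $K$ operators $U_a$. Require $h$ and its successive images under the factors of $U^{-1}$ to vanish at $x_1$ and $x_2$. This gives
\begin{equation}\label{inv}
B_\Delta(U^{-1}u,U^{-1}v)=B_\Delta(u,v)
\end{equation}
for all $v$ and for all $u$ in a subspace of codimension at most $2(K+1)$.

Next we build a test space on which three of these forms have no large common isotropic subspace. Let $m$ be a large power of $2$. Identify $\mathbb R^{4m}$ with $\mathbb H^m$, and let $Q_1,Q_2,Q_3$ be multiplication by the three imaginary quaternion units. For each $\nu$ there are standard basis vectors $e_{\nu i}$, $1\le i\le2m$, such that the $e_{\nu i}$ and $Q_\nu e_{\nu i}$ form, up to signs, the whole standard basis.

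Fix three disjoint intervals $\Delta_1,\Delta_2,\Delta_3\subset I\setminus\{0\}$ of equal length. Divide each into $2m$ cells $[x_{\nu i},x_{\nu i}+\ell]$, so that $\ell$ is a fixed multiple of $1/m$. Fix $p,q\in C_0^\infty(0,1)$ such that $p',q'$ are orthonormal and $\kappa=\int(pq'-p'q)\ne0$; one may take $q$ to be a multiple of $p'$. Put $p_{\nu i}(x)=\sqrt\ell\,p((x-x_{\nu i})/\ell)$, define $q_{\nu i}$ in the same way, and set
\[
\iota\xi=\frac1{\sqrt3}\sum_{\nu,i}\big(\langle\xi,e_{\nu i}\rangle\,p_{\nu i}'+\langle\xi,Q_\nu e_{\nu i}\rangle\,q_{\nu i}'\big).
\]
Then $\iota:\mathbb R^{4m}\to L^2(I)$ is an isometry, and
\begin{equation}\label{quat}
B_{\Delta_\nu}(\iota\xi,\iota\tilde\xi)=\frac{\kappa\ell}3\langle Q_\nu\xi,\tilde\xi\rangle,\qquad
\|\partial^{-1}\iota\xi\|\le\frac Cm|\xi| .
\end{equation}

\begin{lemma}\label{l6}
There is $\delta>0$ such that the following holds for all large $m$. Let $U$ be any product of at most $m/64$ operators $U_a$, and let $P$ be the spectral projection of $UU^*$ for $[m^2,\infty)$. Then $\|(1-P)\iota\xi\|\ge\delta|\xi|$ on a subspace of $\mathbb R^{4m}$ of dimension at least $11m/4$.
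\end{lemma}

\pf Let $\delta<1$, and let $\Xi$ be the span of the singular vectors of $(1-P)\iota$ with singular values less than $\delta$. We must show that $\dim\Xi\le5m/4$. For $\xi\in\Xi$ write $\iota\xi=z+w$ with $z=P\iota\xi$. Then $\|w\|\le\delta|\xi|$ and $\|U^{-1}z\|\le|\xi|/m$.

Define $\Xi'\subset\Xi$ by two requirements. First, $z$ lies in the subspaces on which (\ref{inv}) holds for $\Delta_1,\Delta_2,\Delta_3$. Second, $\partial^{-1}w$ vanishes at $m/16+1$ equally spaced points of $I$, the ends included. The codimension of $\Xi'$ in $\Xi$ is at most
\[
6(m/64+1)+m/16+1\le m/4\qquad(m\ge128).
\]
The second requirement gives $\|\partial^{-1}w\|\le C\delta|\xi|/m$.

Take unit vectors $\xi,\tilde\xi\in\Xi'$ and write $B=B_{\Delta_\nu}$. We have
\[
B(\iota\xi,\iota\tilde\xi)=B(z,\tilde z)+B(w,\iota\tilde\xi)+B(\iota\xi,\tilde w)-B(w,\tilde w).
\]
By (\ref{inv}) and (\ref{Bb}), the first term is at most $C/m^2$ in modulus. By (\ref{Bb}) and (\ref{quat}), each of the others is at most $C\delta/m$. The constants do not depend on $U$. Hence
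\[
|\langle Q_\nu\xi,\tilde\xi\rangle|\le C(\delta+1/m)\le1/4
\]
for small $\delta$ and large $m$. The product of two distinct $Q_\nu$ is plus or minus the third. So for $\xi_0,\dots,\xi_3\in\Xi'$
\[
|\xi_0+Q_1\xi_1+Q_2\xi_2+Q_3\xi_3|^2\ge\sum_\nu|\xi_\nu|^2-\frac14\sum_{\mu\ne\nu}|\xi_\mu|\,|\xi_\nu|\ge\frac14\sum_\nu|\xi_\nu|^2 .
\]
Thus the four subspaces $\Xi'$, $Q_1\Xi'$, $Q_2\Xi'$, $Q_3\Xi'$ are independent. It follows that $\dim\Xi'\le m$ and $\dim\Xi\le5m/4$. $\Box$

\medskip
Construct $\tilde\iota:\mathbb R^{4m}\to L^2(J)$ in the same way, with a common $\delta$. We regard functions on $\Pi$ as integral operators $L^2(J)\to L^2(I)$. Then the $L^2$ norm is the Hilbert--Schmidt norm, and $(U\otimes\tilde U)f=Uf\tilde U^*$.

Let $O$ be an orthogonal matrix of order $4m$ with entries $\pm(4m)^{-1/2}$ (a normalized Hadamard matrix), and put $g=\iota O\tilde\iota^*$. At each $x$, at most two images under $\iota$ of standard basis vectors are nonzero, and their $i$-th derivatives are $O(m^{i+1/2})$. The same holds in $y$. Hence $\|g\|_{C^s}\le Cm^{s+1/2}$. By Lemma \ref{l1}, for a small $\gamma>0$ independent of $m$ there is $M\in\mathcal B$ with
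\[
\Phi(M)=\Phi(M_*)+\gamma m^{-s-1/2}g .
\]

Let $M'\in\MM_K(M_0)$ with $K\le m/64$, and put $D=\Phi(M)-\Phi(M')$. By (\ref{iter}),
\begin{equation}\label{dec}
\gamma m^{-s-1/2}g=D-\Phi(M_*)\pm U\Phi(M_0)\tilde U^*+L .
\end{equation}
Let $P,\tilde P$ be the projections of Lemma \ref{l6} for $U,\tilde U$. Then $\|(1-P)U\|\le m$ and $\|\tilde U^*(1-\tilde P)\|\le m$ in the operator norm.

Each of $(1-P)\iota$ and $(1-\tilde P)\tilde\iota$ has at least $11m/4$ singular values $\ge\delta$. Two subspaces of $\mathbb R^{4m}$ of dimension at least $11m/4$ meet in dimension at least $3m/2$. So $(1-P)g(1-\tilde P)$ has at least $3m/2$ singular values $\ge\delta^2$, and
\begin{equation}\label{sig}
\sigma_m\big((1-P)g(1-\tilde P)\big)\ge\delta^2\sqrt{m/2}.
\end{equation}

By (\ref{jack}), the smooth functions $\Phi(M_*)$ and $\Phi(M_0)$ are within $Cm^{-s-3}$ of functions of rank at most $m/4$. Likewise $D$ is within $Cm^{-j}\|D\|_X$ of such a function. Here $X=C^j$; for $j=0$ we may also take $X=L^2$, using the zero function. These three ranks and that of $L$ add up to at most $m$. Multiplying (\ref{dec}) by $1-P$ on the left and $1-\tilde P$ on the right, and using (\ref{sig}), we obtain
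\[
2^{-1/2}\gamma\delta^2m^{-s}\le Cm^{-j}\|D\|_X+Cm^{-s-1}.
\]
So $\|D\|_X\ge cm^{j-s}$ for all $m$ beyond some $m_0$. If $\|M-M'\|_X\le1$, then $\|D\|_X\le C\|M-M'\|_X$ by Lemma \ref{l1}. In either case $\|M-M'\|_X\ge c'm^{j-s}$. Choosing for $m$ the least power of $2$ exceeding $\max(64K,m_0)$ gives the lower bound in (\ref{rate}).

Finally, every open subset of $L^2(\Pi)$ contains a $C^1$ ball with smooth centre. It therefore contains a point at positive distance from $\MM_K(M_0)$. $\Box$

\head{Proof of Theorem \ref{t3}.}
a) By (\ref{iter}), at least $\operatorname{rank}f$ steps are needed. Conversely, let $f=\sum_{k=1}^n2u_k\otimes v_k$ near the origin, with smooth factors. The step with $a=1+\partial^{-1}u_1$, $b=1+\partial^{-1}v_1$ is regular near the origin. By (\ref{stepf}) it gives the kernel
\begin{equation}\label{red}
-\sum_{k=2}^n2\,U_au_k\otimes U_bv_k .
\end{equation}
After $n$ such steps the kernel is zero, and so is the potential, by Lemma \ref{l1}. Now reverse the chain.

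b) If $M'\in\MM_K(0)$, then $\Phi(M')$ has rank at most $K$. When $\|M-M'\|\le1$ this gives $\sigma_K(f)\le\|f-\Phi(M')\|\le C\|M-M'\|$. Since always $\sigma_K(f)\le\|f\|$, the first inequality follows.

For the second, we first show that the reduction in a) is regular on all of $\Pi$ when $S=\sum_k(\|u_k\|+\|v_k\|)$ does not exceed a small constant $\delta_1$ independent of $n$. In that case the potential and $u_1,v_1$ are small in $L^2$, so the first step is regular by Lemma \ref{l3}b. Put $d=\|u_1\|+\|v_1\|$. The operator norms of $U_a$ and $U_b$ are at most $1+Cd$. So the corresponding sum for (\ref{red}) is at most $(1+Cd)(S-d)$, which is at most $S$ if $C\delta_1\le1$. The argument can therefore be repeated until the kernel is zero.

Let $f_K$ be the sum of the first $K$ terms of the Schmidt expansion of $f$. These terms are smooth. By (\ref{jack}) the $s_k$ decrease faster than any power, so $\sum\sqrt{s_k}<\infty$. Let $\delta,K_1$ serve in Lemma \ref{l5} for both pairs $(0,f)$ and $(f,0)$. Fix $n$ with
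\[
\sigma_n(f)<\delta,\qquad\sum_{k>n}\sqrt{2s_k}\le\delta_1 ,
\]
and let $K\ge n$. Lemma \ref{l5} for $(0,f)$ shows that $f_K$ is the kernel of a smooth potential $M^{(K)}$. The same lemma for $(f,0)$ leads from $M^{(K)}$, in at most $4n+K_1$ steps, to the kernel $f_K-f_n$. The reduction above takes this kernel to zero in at most $K-n$ further regular steps. Reversing the chain, we get $M^{(K)}\in\MM_{K+3n+K_1}(0)$.

By Lemma \ref{l1}, $M^{(K)}\to M$ in $L^2$ and $\|M-M^{(K)}\|\le C\sigma_K(f)$. Replacing $K$ by $K+n$ gives the second inequality for all $K\ge0$, with $K_0=4n+K_1$. If $f$ has finite rank, then $M^{(K)}=M$ for large $K$, and the converse follows from (\ref{iter}). $\Box$

\end{document}
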